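# The fingerprinting capacity is not the value of the mutual-information game

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of collusion-secure fingerprinting under the marking assumption is generally taken to be the value of a mutual-information game. Amiri and Tardos conjectured this, Moulin stated it as a theorem, and Huang and Moulin and later authors build on it. We show that it is false. For two pirates and a binary alphabet the game has value 1/4, and we construct codes of a strictly larger rate whose error probability vanishes against every attack. We also prove a converse, based on Sperner's lemma, that improves the known upper bound for every coalition size k ≥ 2. For two pirates the two results give 0.25 < C₂ < 0.2544.

## 1. Introduction

A *fingerprinting scheme* uses a secret random key to assign a word of $\{0,1\}^n$ to each of $M$ users. A coalition of at most $k$ users, the pirates, sees its own words and produces a forgery in $\{0,1\}^n$. The only restriction is the *marking assumption* of Boneh and Shaw [1]: wherever all the pirates' words agree, the forgery agrees with them.

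The decoder sees the key and the forgery and accuses at most one user. It succeeds if it accuses a pirate. The *capacity* $C_k$ is the supremum of the rates $n^{-1}\log M$ at which the error probability, maximized over coalitions and attacks, can tend to zero as $n\to\infty$.

### Previous results

A *marking channel* is a channel $P(y\mid x_1,\dots,x_k)$ on bits that outputs $x$ on input $(x,\dots,x)$. Let $W\in[0,1]$ be random, and given $W$ let $X_1,\dots,X_k$ be independent Bernoulli$(W)$. Minimizing over marking channels that are symmetric in the users, put

$$V_k=\max_{P_W}\min_P \tfrac1k I(X_1,\dots,X_k;Y\mid W),\qquad U_k=\min_P\max_{P_W} I(X_1;Y\mid X_2,\dots,X_k,W).$$

In bits, $V_2=1/4$ and $U_2=0.3112\ldots$

Barg, Blakley and Kabatiansky [2] raised the problem of determining $C_k$. Tardos [3] constructed codes of rate $\Omega(k^{-2})$. Anthapadmanabhan, Barg and Dumer [4] proved $1/4\le C_2\le0.322$. Amiri and Tardos [5] proved $V_k\le C_k\le U_k$, where the upper bound comes from the weak model in which the decoder is told all pirates but one. They showed that $U_k/V_k\to1$ and conjectured that

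$$C_k=V_k\quad\text{for every }k.\tag{1}$$

Moulin [6] independently achieved the rate $V_k$ and stated a matching converse; see [7, §§II–III] for the statement in exactly the present model. Huang and Moulin [7, 8] analysed the saddle point of the game and its asymptotic value of $1/(2k^2\ln2)$ bits. Later work, such as [9, 10], treats the value of the game as the capacity.

### New results

**Theorem 1.** $C_2>V_2=1/4$ bit.

Thus the Amiri–Tardos conjecture is false, and so is the detect-one converse stated in [6]. The achievability of $V_k$, the analysis of the game itself and the leading asymptotics in $k$ are unaffected.

Our second theorem supplies a valid converse.

**Theorem 2.** Let $(P_\lambda)$ be a continuous family of marking channels indexed by probability vectors $\lambda=(\lambda_1,\dots,\lambda_k)$. Suppose that $P_\lambda$ does not depend on $x_i$ when $\lambda_i=0$. Then

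$$C_k\le\max_{\lambda,\,P_W}\ \min_{\emptyset\ne A\subseteq[k]}\ \frac1{|A|}I_\lambda(X_A;Y\mid X_{A^c},W).$$

**Corollary 3.** $C_2<0.2544$ bit, and $C_k<U_k$ for every $k\ge2$.

### The idea of the construction

Fano's inequality gives (1) if all pirates must be identified after a symmetric attack. But the decoder needs only one pirate, and the code can break the symmetry.

We divide the users into many ordered classes, so that two pirates almost always lie in different classes. A small "special" part of each identity is sent through blocks whose quality is slightly better or worse, by $\pm\gamma$, according to the parity of the other pirate's block.

The special codewords of the higher class average over this parity and can be decoded. Each special codeword of the lower class sees a constant parity, and half of them cannot be decoded. Those codewords take up less of the channel than their nominal rate. The saving, of order $\gamma^2$, is shared by all users.

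Prescribing the parities of blocks of length $\ell$ costs $O(0.6^\ell)$ in rate. Using the coincidence $2^8\approx3^5$, we obtain $\gamma\ge0.84^\ell/\ell$. Since $0.84^2>0.6$, the gain exceeds the cost. A graded rate profile then protects against attacks that favour one pirate.

We use the method of types [11] and borrow the ideas of rate splitting [12] and non-unique decoding [13]. Secret permutations are used as in [6].

## 2. Notation for two pirates

Information is now measured in nats unless bits are specified, and $h$ is the binary entropy function. Let $Q_\lambda$ be the memoryless attack that, in each position, copies the first pirate's symbol $X$ with probability $\lambda$ and otherwise copies the second pirate's symbol $X'$. We call $\lambda$ and $1-\lambda$ the pirates' *weights*.

For independent uniform input bits,

$$\begin{aligned}
b(\lambda)&:=I(X;Y\mid X')=h(\lambda/2)-h(\lambda)/2,\\
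s(\lambda)&:=I(X,X';Y)=\ln2-h(\lambda)/2,\\
a(\lambda)&:=I(X;Y)=s(\lambda)-b(1-\lambda).
\end{aligned}$$

Put

$$V=\tfrac14\ln2,\qquad b_0=b(\tfrac12),\qquad \Delta(\lambda)=b(\lambda)-a(\lambda),\qquad\Delta_0=\Delta(\tfrac12)=2(b_0-V).$$

Then $0<\Delta_0<2V$. Since $b'(\lambda)=\frac12\ln\frac{2-\lambda}{1-\lambda}$, the function $b$ is increasing and strictly convex. Pinsker's inequality gives

$$\zeta(\lambda):=s(\lambda)-2V\ge(\lambda-\tfrac12)^2.\tag{2}$$

## 3. Making parity matter

On $\{0,1\}^\ell$, let $\chi(x)=(-1)^{\sum x_j}$. Let $\nu_0$ be the uniform distribution, and for $u=\pm1$ let $\nu_u=(1+u\chi)\nu_0$ be uniform on a parity class. Write $\bar I=I/\ell$.

In Sections 3–5, asymptotic notation refers to $\ell\to\infty$ and is uniform in $\lambda$. In particular, $o(\gamma+|\tau|)$ means $o(1)\cdot(\gamma+|\tau|)$.

**Lemma 4.** There is $\tau_0\in(0,0.1)$ with the following property. For all large $\ell$ there are numbers $\alpha=o(1)$ and $0<\gamma=o(1)$, and a random distribution $\sigma$ on $\{0,1\}^\ell$ taking finitely many values, such that (a)–(d) hold. Here $X,X'$ are independent given $\sigma$, $Y$ is the output of $Q_\lambda$, and all informations are conditioned on $\sigma$.

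(a) Let $\lambda\in[0,1]$, and let each input have law $\nu_+$, $\nu_-$ or $\sigma$. Then $\bar I(X;Y)$, $\bar I(X;Y\mid X')$ and $\bar I(X,X';Y)$ are within $o(1)$ of $a(\lambda)$, $b(\lambda)$ and $s(\lambda)$ respectively.

For the remaining parts, let $\lambda=\frac12+\tau$ with $|\tau|\le\tau_0$, and let $X'\sim\nu_u$ with $u=\pm1$.

(b) If $X\sim\nu_\pm$, then $\bar I(X,X';Y)\ge s(\lambda)-o(\gamma^2)$.

(c) If $X\sim\sigma$, then $\bar I(X,X';Y)\ge s(\lambda)-o(\gamma)$.

(d) If $X\sim\sigma$, then $\bar I(X;Y\mid X')=b(\lambda)-\alpha+u\gamma+o(\gamma+|\tau|)$.

**Proof.** Put $\varphi(v)=(1+v)\ln(1+v)-v$ and $g(v)=\varphi(v)/v$. For $v>0$,

$$0\le g(v)\le\min\{v/2,\ \ln(1+v)\}\le\sqrt v,\qquad 0\le vg'(v)\le1.\tag{3}$$

*Step 1: a large parity correlation.* Consider the likelihood ratio

$$\Lambda=\frac{Q_\lambda(Y\mid X,X')}{\sum_x\nu_0(x)Q_\lambda(Y\mid x,X')}=\prod_{j=1}^\ell\Lambda_j .$$

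Its law given the inputs depends only on $d=X\oplus X'$. When $d$ is uniform, the pairs $(d_j,\Lambda_j)$ are independent and take the values

$$\Big(0,\frac2{2-\lambda}\Big),\quad\Big(1,\frac{2-2\lambda}{2-\lambda}\Big),\quad(1,2)\qquad\text{with probabilities}\quad\frac12,\ \frac{1-\lambda}2,\ \frac\lambda2.\tag{4}$$

For $T>0$, let $F_\pm(\lambda,T)=\mathbb E\,g(\Lambda/T)$ when $d\sim\nu_\pm$. Put

$$f(T)=\tfrac12\big(F_+(\tfrac12,T)-F_-(\tfrac12,T)\big)=\mathbb E_{d\sim\nu_0}\big[\chi(d)\,g(\Lambda/T)\big].$$

For $\operatorname{Re}z=\frac12$, the substitution $v=\Lambda/T$ and two integrations by parts give

$$\int_0^\infty f(T)T^{z-1}\,dT=\mathbb E[\chi(d)\Lambda^z]\int_0^\infty g(v)v^{-z-1}\,dv=\frac{\pi\,\omega^\ell}{z(z+1)\sin\pi z},\tag{5}$$

where

$$\omega=\tfrac12(4/3)^z-\tfrac14(2/3)^z-\tfrac14\,2^z=(2/3)^z\Big(\frac{2^z}2-\frac{1+3^z}4\Big).$$

The integrals converge absolutely by (3).

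Choose $z=\frac12+8\pi i/\ln3$. Then $3^z=\sqrt3$ and $2^z=-\sqrt2\,e^{i\vartheta}$, where $0<\vartheta=\pi\ln(256/243)/\ln3<0.15$. Hence

$$|\omega|\ge\sqrt{\tfrac23}\Big(\tfrac{\sqrt2}2\cos0.15+\tfrac{1+\sqrt3}4\Big)>1.125.$$

We bound the two tails of the first integral in (5).

- Since $|f(T)|\le\ln(1+2^\ell/T)$, the range $T<1.2^\ell$ contributes $O(\ell\,1.2^{\ell/2})$.
- Since $|f(T)|\le\mathbb E\Lambda/(2T)=(4/3)^\ell/(2T)$, the range $T>1.44^\ell$ contributes at most $(10/9)^\ell$.

Both are $o(1.125^\ell)$. The remaining range has measure $O(\ell)$ under $dT/T$. So for large $\ell$ we can fix $T\in[1.2^\ell,1.44^\ell]$ such that $f=f(T)$ satisfies

$$|f|\ge1.12^\ell\,T^{-1/2}\ge(14/15)^\ell.\tag{6}$$

*Step 2: the distribution $\sigma$.* Put

$$M_0=\lceil0.9^\ell T\rceil,\qquad\beta=M_0/T,\qquad\gamma=\beta|f|/\ell,\qquad u_0=-\operatorname{sign}f.$$

Then $0.9^\ell\le\beta\le2\cdot0.9^\ell$. Therefore

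$$0.84^\ell/\ell\le\gamma=O(\beta),\qquad\beta^2=o(\gamma),\qquad0.6^\ell=o(\gamma^2).\tag{7}$$

Draw $c_1,\dots,c_{M_0}$ independently from $\nu_{u_0}$. Let $\sigma$ be $(1-\beta)\nu_0$ plus a point mass of size $1/T$ at each $c_j$.

Let $Q$ be any channel with input in $\{0,1\}^\ell$, and put $\Lambda_Q(x,y)=Q(y\mid x)/(\nu_0Q)(y)$. We claim that

$$\Big|\,\mathbb E\,D(\sigma Q\,\|\,\nu_0Q)-\beta\,\mathbb E\,g\big(\Lambda_Q(X,Y)/T\big)\Big|\le6\beta^2,\tag{8}$$

where in the second expectation $X\sim\nu_{u_0}$ and $Y\sim Q(\cdot\mid X)$.

To prove this, fix $y$ and put $A_j=\Lambda_Q(c_j,y)/T$ and $A=\sum_jA_j$. The divergence is the average of $\varphi(A-\beta)$ over $y\sim\nu_0Q$. The $A_j$ are independent, and $\mathbb EA\le2\beta$ because $\nu_{u_0}\le2\nu_0$. From $\varphi'(v)=\ln(1+v)$ we obtain

$$|\varphi(A-\beta)-\varphi(A)|\le\beta(A+2\beta),\qquad0\le\varphi(A)-\sum_j\varphi(A_j)\le\sum_{j<j'}A_jA_{j'}.$$

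These two bounds have expectations at most $4\beta^2$ and $2\beta^2$. The mean of $\sum_j\varphi(A_j)$ over $y$ and the $c_j$ is the second term in (8). This proves the claim.

*Step 3: the four assertions.*

(a) Each input can be coupled to a uniform word at expected Hamming distance at most $1+\beta\ell=o(\ell)$. Using the same copying choices couples the outputs at expected distance $o(\ell)$. Two words at expected distance $o(\ell)$ have conditional entropy $o(\ell)$ given each other. So all joint entropies change by $o(\ell)$.

(b), (c) Each coordinate of $X'$ is uniform, so $H(Y\mid X,X')=\ell h(\lambda)/2$. Thus

$$I(X,X';Y)=\ell s(\lambda)-\mathbb E\,D(P_{Y\mid\sigma}\,\|\,\nu_0).$$

Replacing $X'\sim\nu_u$ by a uniform word changes each $P(y\mid x)$ by exactly $2^{-\ell}(1-\lambda)^\ell$ in absolute value. The output law therefore moves by at most $0.6^\ell$ in total variation, and its entropy by $O(\ell\,0.6^\ell)$. Making this replacement for both inputs proves (b), by (7).

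For (c), replace only $X'$, and apply (8) to the resulting binary symmetric channel. Its likelihood ratio is a product of independent factors equal to $1\pm\lambda$ with probabilities $(1\pm\lambda)/2$. The square root of one factor has mean

$$\tfrac12\big((1+\lambda)^{3/2}+(1-\lambda)^{3/2}\big),$$

which is $1.0953\ldots$ at $\lambda=\frac12$. Choose $\tau_0$ so that this is at most $1.1$ for $|\tau|\le\tau_0$. By (3) and (6)–(8), the expected divergence is at most $\beta\,1.1^\ell\,T^{-1/2}+6\beta^2=o(\ell\gamma)$.

(d) For each $x'$, apply (8) to $Q=Q_\lambda(\cdot\mid\cdot,x')$ in the identity

$$I(X;Y\mid X'=x')=\mathbb E[\ln\Lambda\mid X'=x']-\mathbb E\,D(\sigma Q\,\|\,\nu_0Q).$$

Average over $X'\sim\nu_u$. Each $d_j$ is uniform, so $\mathbb E\ln\Lambda=\ell b(\lambda)$. The sum of independent words with laws $\nu_{u_0}$ and $\nu_u$ has law $\nu_{uu_0}$. Hence

$$I(X;Y\mid X')=\ell b(\lambda)-\beta F_{uu_0}(\lambda,T)+O(\beta^2).$$

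At $\lambda=\frac12$ we have $F_{uu_0}=\bar F-u|f|$, where $\bar F=(F_++F_-)/2=O(\ell)$. Put $\alpha=\beta\bar F/\ell$.

For $\lambda\in[0.4,0.6]$, (4) shows that $\ln\Lambda$ and the log-probability of each outcome have $\lambda$-derivative $O(\ell)$. By (3), $\partial_\lambda F_\pm=O(\ell^2)$. The total error in (d) is therefore $O(\beta\ell|\tau|+\beta^2)=o(\gamma+|\tau|)$. ∎

## 4. A rate profile

Most of each identity will be divided into $m$ layers. Each layer occupies an equal share of the blocks, and the layers have decreasing rates. For $0<\epsilon<\Delta_0/2$, put

$$\rho(x)=Vx+(\Delta_0/2-\epsilon)\,x(1-x),\qquad\rho_j=\rho(j/m)-\rho((j-1)/m).$$

The $\rho_j$ are positive and decreasing, and their sum is $V$.

Suppose the inputs are uniform, and the two pirates' symbols are unknown independently with probabilities $x$ and $y$. The information in $Y$ about the unknown symbols, given the known ones, is

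$$J_\lambda(x,y)=x\,b(\lambda)+y\,b(1-\lambda)-xy\,\Delta(\lambda).$$

On the grid $\{0,\frac1m,\dots,1\}^2$, define $\Psi_\lambda(x,y)=\rho(x)+\rho(y)-J_\lambda(x,y)$.

**Lemma 5.** The constants $\epsilon$ and $m$ can be chosen so that:

(i) $\Psi_{1/2}<0$ except at $(0,0)$ and $(1,1)$;

(ii) for $\lambda>\frac12$, every maximizer $(x,y)$ of $\Psi_\lambda$ has $x=0$ and $b(\lambda)-y\Delta(\lambda)>b_0$.

**Proof.** Put $q=b_0-b(1-\lambda)$ and $p=b(\lambda)+b(1-\lambda)-2b_0$. The continuous functions $p,q,\zeta$ vanish at $\frac12$ and are positive on $(\frac12,1]$. Also $\Delta(\lambda)=\Delta_0+p-\zeta$.

Let $c_0>0$ be the minimum of $\min(p,\zeta)$ on the compact set where $q\ge\Delta_0/8$. Choose $\epsilon<\min(\Delta_0/16,\,c_0/2)$ and $m\ge2\Delta_0/\epsilon$. Expanding gives

$$\Psi_\lambda(x,y)=-\tfrac{\Delta_0}2(y-x)^2+q(y-x)-px(1-y)-\zeta xy-\epsilon\,[x(1-x)+y(1-y)].$$

This proves (i).

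Let $\lambda>\frac12$. If $x>y$, then $\Psi_\lambda(x,y)<0=\Psi_\lambda(0,0)$. If $0<x\le y$, then

$$\Psi_\lambda(0,y-x)-\Psi_\lambda(x,y)=(p+2\epsilon)\,x(1-y)+\zeta xy>0.$$

So every maximizer has the form $(0,y)$. Now

$$b(\lambda)-y\Delta(\lambda)-b_0=(q-y\Delta_0)+(1-y)p+y\zeta.\tag{9}$$

This is positive if $y=0$. If $y>0$, comparing $(0,y)$ with $(0,y-1/m)$ gives $q-y\Delta_0\ge\epsilon(\frac34-2y)$. Hence (9) is positive for $y\le\frac14$. For $y>\frac14$ we get $q\ge\Delta_0/4-2\epsilon\ge\Delta_0/8$, so (9) is at least $c_0-2\epsilon>0$. ∎

Fix these $\epsilon$ and $m$. By continuity, fix $\tau_1\in(0,\tau_0]$ such that whenever $|\lambda-\frac12|\le\tau_1$, we have $a(\lambda)<b_0$, and $\Psi_\lambda<0$ at all grid points other than $(0,0)$ and $(1,1)$. None of these constants depends on $\ell$.

## 5. The code

With $\alpha,\gamma,\sigma$ from Lemma 4, put

$$\delta=\gamma/100,\qquad r=b_0-\alpha-\tfrac23\gamma,\qquad R=V+\delta^2.$$

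There are $L$ classes of users, and a word consists of $N$ blocks of length $\ell$. The rate $R$ does not depend on $L$ or $N$.

**Identities.** A user of class $i\in[L]$ is specified by the values of the following *components*:

- an *ordinary* component for each $j\in[m]$, of rate $\rho_j(R-\delta r)/V$;
- a *special* component for each sign vector in $\{\pm1\}^{L-i}$, of rate $\delta r\,2^{-(L-i)}$.

A component $c$ of rate $R_c$ takes $\lceil e^{N\ell R_c}\rceil$ values. In every class the rates sum to $R$.

**States.** Each block receives an independent copy of the state

$$S=(\sigma,\ j_1,\dots,j_L,\ u_1,\dots,u_L).$$

Its entries are independent. Each $u_i$ is a uniform sign. Each $j_i$ is $0$ with probability $\delta$ and is otherwise uniform on $[m]$.

In each block, one component of class $i$ is *active*:

- if $j_i\ne0$, it is the ordinary component $j_i$, and the block law is $\nu_{u_i}$;
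- if $j_i=0$, it is the special component indexed by $(u_{i+1},\dots,u_L)$, and the block law is $\sigma$.

**Words.** For every block, every class and every value of its active component, draw an independent word from the block law. In that block, a user receives the word indexed by his own value of the active component.

### The information inequalities

Fix two distinct classes and an attack $Q_\lambda$. Let $(S,X,X',Y)$ describe one block for two users in these classes. From now on, "component" means a component of either class. Let $O$ be the set of the $2m$ ordinary components.

For a set $E$ of components, let $X_E$ consist of those of $X,X'$ whose active component lies in $E$. For disjoint sets $E,K$, define

$$\Gamma(E\mid K)=\bar I(X_E;Y\mid X_K,S)-\sum_{c\in E}R_c.$$

Call a set $B$ of components *excluded* if $\Gamma(E\mid K)>0$ for some $E\subseteq B$ and some $K$ disjoint from $B$. In Section 6, this will rule out every candidate pair that is wrong exactly on $B$.

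**Proposition 6.** The following holds for all sufficiently large $\ell$. For every $L$, every pair of distinct classes and every $\lambda\in[0,1]$, one of the two users, the *target*, has weight greater than $0.4$, and every set $B$ containing a component of the target is excluded.

**Proof.** Every estimate below involves only the two block laws in use, so it is uniform in $L$. For a special component $c$, let $\pi_c$ be the probability that $c$ is active. Then $R_c=\pi_cr$ and $\sum_c\pi_c=2\delta$.

If $F\subseteq O$ contains fractions $x$ and $y$ of the two users' layers, put $\Psi_\lambda(F)=\sum_{j\in F}\rho_j-J_\lambda(x,y)$. This is at most $\Psi_\lambda(x,y)$, with equality when $F$ consists of initial segments.

Lemma 4(a), the chain rule and $\delta=o(1)$ give, for every partition $O=E\sqcup F\sqcup K$,

$$\Gamma(E\mid K)=\Psi_\lambda(F)-\Psi_\lambda(F\cup E)+o(1).\tag{10}$$

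**Unbalanced attacks: $|\lambda-\frac12|\ge\tau_1$.** Order the users so that $\lambda>\frac12$, and take the first user as the target.

Let $F$ be a maximizer of $\Psi_\lambda(F)$ of largest size. By Lemma 5(ii), it contains no layer of the target. Its fraction $y$ of the other user's layers satisfies $b(\lambda)-y\Delta(\lambda)>b_0$. Moreover, $\Psi_\lambda(F)>\Psi_\lambda(F\cup E)$ for every nonempty $E\subseteq O\setminus F$.

These finitely many strict inequalities are continuous in $\lambda$ and do not involve $\ell$. By compactness, for every $\lambda\in[\frac12+\tau_1,1]$ some $F$ containing no layer of the target satisfies them with a fixed positive margin. Use that $F$.

If $E=B\cap(O\setminus F)$ is nonempty, then (10) excludes $B$. Otherwise $B$ is disjoint from $O\setminus F$ and contains a special component $c$ of the target. By Lemma 4(a),

$$\Gamma(\{c\}\mid O\setminus F)=\pi_c\big(b(\lambda)-y\Delta(\lambda)-b_0+o(1)\big)>0.$$

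**Nearly balanced attacks: $|\lambda-\frac12|\le\tau_1$.** Now order the users so that their classes are $i<i'$. Write their weights as $\frac12+\tau$ and $\frac12-\tau$. Put $t=b'(\frac12)\tau=\frac12\tau\ln3$, so that $|t|\le|\tau|\le2|t|$.

For a special component $c$, condition on the event that $c$ is active and the other user's active component is ordinary. This event has probability $(1-\delta)\pi_c$. On it, define:

- $s_c$, the information in $Y$ about both blocks;
- $\phi_c$, the information in $Y$ about the special block, given the other block.

Both are conditioned on $S$ and divided by $\ell$. Lemma 4(c) gives $s_c\ge s(\lambda)-o(\gamma)$.

The asymmetry enters here. A special component of class $i$ fixes the sign $u_{i'}$, whereas a special component of class $i'$ leaves $u_i$ uniform. So Lemma 4(d) gives

$$\phi_c-r=\begin{cases}b(\frac12+\tau)-b_0+\frac23\gamma+u_{i'}\gamma+o(\gamma+|t|),&c\text{ of class }i,\\[2pt] b(\frac12-\tau)-b_0+\frac23\gamma+o(\gamma+|t|),&c\text{ of class }i'.\end{cases}\tag{11}$$

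The target is the user of class $i$ if $t\ge\gamma/2$, and the user of class $i'$ otherwise. There are three cases.

*Case 1: $B$ contains some but not all ordinary components.* By (10) and the choice of $\tau_1$,

$$\Gamma(B\cap O\mid O\setminus B)=-\Psi_\lambda(B\cap O)+o(1)>0.$$

*Case 2: $B$ contains no ordinary component.* Then $B$ contains a special component $c$ of the target, and

$$\Gamma(\{c\}\mid O)\ge\pi_c\big((1-\delta)\phi_c-r\big)\ge\pi_c(\phi_c-r-\delta).$$

Convexity gives $b(\frac12\pm\tau)\ge b_0\pm t$. By (11), up to an error $o(\gamma+|t|)$, the quantity $\phi_c-r-\delta$ is at least

$$t-\tfrac13\gamma-\delta\quad\text{if }t\ge\gamma/2,\qquad\qquad\tfrac23\gamma-t-\delta\quad\text{if }t<\gamma/2.$$

Each expression is at least $(\gamma+|t|)/10$ in its range. So $B$ is excluded.

*Case 3: $B$ contains all ordinary components.* Let $K$ be the complement of $B$. Let $E$ consist of $O$ and those special $c\in B$ for which $\phi_c\ge r$.

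Consider the blocks in which a special component $c$ meets an ordinary one. The normalized information that they contribute to $\Gamma(E\mid K)$ is:

- $s_c$, if $c\in E$; in this case we also subtract the rate $\pi_cr$;
- $s_c-\phi_c$, if $c\in B\setminus E$; in this case $\phi_c<r$;
- at least $s_c-\min(r,\phi_c)$, if $c\in K$.

For the last item, the contribution is $s_c$ minus the information in $Y$ about the special block alone. That information is at most $\phi_c$, because the inputs are independent given $S$. It is less than $r=b_0+o(1)$, by Lemma 4(a) and the choice of $\tau_1$.

In all three situations, the net contribution of $c$ is at least

$$\pi_c\big[(1-\delta)\big(s_c+(r-\phi_c)^+\big)-r\big].$$

Blocks with two special components contribute nonnegative information. For blocks with two ordinary components we use Lemma 4(b). Summing,

$$\begin{aligned}
\Gamma(E\mid K)&\ge(1-\delta)^2s(\lambda)-2(R-\delta r)+\sum_c\pi_c\big[(1-\delta)\big(s_c+(r-\phi_c)^+\big)-r\big]-o(\gamma^2)\\
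&\ge(1-\delta^2)s(\lambda)-2R+(1-\delta)\sum_c\pi_c(r-\phi_c)^+-o(\gamma^2)\\
&\ge\tau^2-3\delta^2+(1-\delta)\sum_c\pi_c(r-\phi_c)^+-o(\gamma^2).
\end{aligned}$$

The last step uses (2), $s(\lambda)<1$ and $R=V+\delta^2$.

If $|t|\ge\gamma/6$, then $\tau^2\ge\gamma^2/36$, while $3\delta^2=3\cdot10^{-4}\gamma^2$. So the bound is positive.

If $|t|<\gamma/6$, consider the special components of class $i$ with $u_{i'}=-1$. Their probabilities $\pi_c$ sum to $\delta/2$. By (11), each satisfies

$$r-\phi_c=\gamma/3-t+o(\gamma)\ge\gamma/6-o(\gamma).$$

Therefore

$$\Gamma(E\mid K)\ge\delta\gamma/12-3\delta^2-o(\gamma^2)=\big(\tfrac{16}3-o(1)\big)\delta^2>0.\qquad∎$$

## 6. Proof of Theorem 1

Fix $\ell$ so that Proposition 6 holds. This fixes $R>V$. Next fix $L$, and let $N\to\infty$.

**A known memoryless attack.** Suppose first that the decoder knows the pirates' classes, which are distinct, and the attack $Q_\lambda$.

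For fixed $\ell$ and $L$, there are finitely many functions $\Gamma(E\mid K)$, all continuous in $\lambda$. The conditions in Proposition 6 are strict inequalities. By compactness, the proposition holds with $\Gamma(E\mid K)\ge\Gamma_0$ for some $\Gamma_0>0$ independent of $\lambda$.

Call a pair of users from the two classes *typical* if the joint type, over the $N$ blocks, of the states, their words and the forgery is within $\eta$ in total variation of the law of $(S,X,X',Y)$. The true pair is typical with probability $1-e^{-\Omega(N)}$.

Consider the candidate pairs that are wrong exactly on a set $B$ containing a component of the target. Take $E,K$ that exclude $B$ with margin $\Gamma_0$. There are $O(\exp(N\ell\sum_{c\in E}R_c))$ choices of wrong values on $E$.

For each choice, the corresponding blocks $\tilde X_E$ are, given the states, independent of one another, of the true words and of the forgery. By the standard type bound [11], the probability that $(S,X_K,Y,\tilde X_E)$ has a given joint type $\Pi$ is at most

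$$\exp\big(-N\,I_\Pi(\tilde X_E;Y\mid X_K,S)\big).$$

For small $\eta$, uniform continuity shows that every type arising from a typical pair has

$$I_\Pi(\tilde X_E;Y\mid X_K,S)\ge I(X_E;Y\mid X_K,S)-\ell\,\Gamma_0/2.$$

There are polynomially many types and a bounded number of sets $B$. So, except with probability $e^{-\Omega(N)}$ uniformly in $\lambda$, a typical pair exists and every typical pair contains the target.

**An unknown memoryless attack.** Given a total length $n$, take $N=\lfloor(n-\sqrt n)/\ell\rfloor$. Fill the remaining positions, of which there are at least $\sqrt n$, with independent uniform *test bits* for every user. Let $\mathcal F_n$ be the set of fractions in $[0,1]$ with denominator at most $n$.

The decoder works in two steps.

1. For every ordered pair of distinct classes and every $\lambda\in\mathcal F_n$, it picks one typical pair, if there is one, and puts both users on a list.
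2. It accuses the first listed user whose test bits agree with the forgery in at least 60% of the test positions.

The list has size $O(n^2)$ and does not depend on the test bits.

Suppose the classes are distinct and the attack is $Q_\lambda$ with $\lambda\in\mathcal F_n$. The target is listed with probability $1-e^{-\Omega(N)}$. Since his weight exceeds $0.4$, each of his test bits agrees with the forgery independently with probability greater than $0.7$. For an innocent user this probability is $\frac12$. By Hoeffding's inequality and a union bound over the list, the error probability is $e^{-\Omega(\sqrt n)}$.

This also covers a lone pirate. Take $\lambda=1$ and a fictitious partner from another class. The partner has weight zero, so he is not the target, and his test bits are independent of the forgery.

**Arbitrary attacks.** Discard some identities so that all classes have the same size, at least $e^{N\ell R}$. Assign identities to users by a secret uniform bijection. Two given users then share a class with probability at most $1/L$.

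Add one secret uniform mask to all words modulo 2, and apply one secret uniform permutation of the $n$ positions. The decoder undoes both operations.

Condition on the unscrambled code, and let $D$ be the set of positions where the two pirates' words differ. Given what the pirates see, the permutation is uniform among those that map $D$ onto the observed disagreement set. This is because each such permutation is compatible with exactly one mask.

Hence, given that the forgery follows the first pirate in exactly $j$ positions of $D$, these positions form a uniform $j$-subset of $D$. The attack $Q_{j/|D|}$ has the same conditional law. It produces the count $j$ with probability at least $1/(n+1)$, since $j$ is a mode of the binomial distribution. So the law of the unscrambled forgery is bounded pointwise by

$$(n+1)\sum_{\lambda\in\mathcal F_n}Q_\lambda(\cdot\mid x,x').$$

This bound is trivial when $D=\emptyset$.

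Every attack therefore has error probability at most

$$1/L+(n+1)\,|\mathcal F_n|\,e^{-\Omega(\sqrt n)}=1/L+o(1).$$

The rate tends to $R$, which does not depend on $L$. Letting $L$ tend to infinity slowly enough gives

$$C_2\ge R=\tfrac14\ln2+\delta^2>V_2.\qquad∎$$

## 7. Upper bounds

A symmetric attack need not make all pirates equally identifiable. Sperner's lemma, however, shows that some attack makes all of them identifiable. Step 1 below plays the role of the wringing arguments of Dueck and Ahlswede [14].

**Proof of Theorem 2.** Let $R$ be achievable, and fix $\eta\in(0,\frac14)$. Triangulate the simplex so finely that, on every input, the channels at any two vertices of a cell differ by at most $\eta$ in total variation. Let $Z$ be the number of full-dimensional cells, and put $\theta=1/(2Z)$. Implied constants may depend on $\eta$ but not on $n$.

Take a scheme with $M\ge e^{nR}$ users and error $o(1)$. Draw users $m_1,\dots,m_k$ independently and uniformly. At each vertex $\lambda$, applying $P_\lambda$ in every position is a legal attack for the coalition $\{m_i:\lambda_i>0\}$. So we can fix a key for which the sum of the errors over all vertices is $o(1)$.

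*Step 1: a homogeneous distribution on users.* For a distribution $\mu$ on users, let $w(\mu)\in[0,1]^n$ be the mean codeword. Use the norm $\|w\|^2=n^{-1}\sum_tw_t^2$, and put $\kappa=\theta\eta$.

Start with the uniform distribution $\mu$. Suppose that some distribution $\mu'\le\mu/\kappa$ has $\|w(\mu')-w(\mu)\|>\eta$. Then $\mu\pm\kappa(\mu'-\mu)$ are both distributions bounded by $2\mu$. By the parallelogram law, one of them increases $\|w\|^2$ by at least $\kappa^2\eta^2$. Replace $\mu$ by it and repeat.

The process stops within $(\kappa\eta)^{-2}$ steps. We obtain $\mu\le O(1)/M$, with mean $w$, such that

$$\|w(\mu')-w\|\le\eta\quad\text{for every distribution }\mu'\le\mu/\kappa.\tag{12}$$

Under $\mu^k$, the sum of the errors is still $o(1)$.

*Step 2: an attack that exposes every pirate.* For tuples of $\mu^k$-measure $1-o(1)$, the decoder succeeds with probability at least $\frac12$ at every vertex. For such a tuple, label each vertex $\lambda$ by an index $i$ such that $\lambda_i>0$ and $m_i$ is accused with probability at least $1/(2k)$.

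By Sperner's lemma, some cell carries all $k$ labels. By pigeonhole, the same cell does so for a set $G$ of tuples with $\mu^k(G)\ge\theta$. Fix a vertex $\lambda$ of this cell. From now on, draw the tuple from $\mu^k$ conditioned on $G$, and draw the forgery $Y$ from $P_\lambda$.

By McDiarmid's inequality [15], a sample from a product measure has expected Hamming distance $O(\sqrt n)$ from any set of measure at least $1/(2k)$. Apply this to the decoding region of $m_i$, at the vertex labelled $i$. Then couple that attack with $P_\lambda$.

We find that the nearest word $Y^{(i)}$ to $Y$ in this region has expected distance at most $\eta n+O(\sqrt n)\le2\eta n$ from $Y$. Since $Y^{(i)}$ determines $m_i$,

$$H(m_i\mid Y)\le H(Y\oplus Y^{(i)})\le n\,h(2\eta).$$

Every tuple has probability $O(M^{-k})$, so $H(m_A\mid m_{A^c})\ge|A|\ln M-O(1)$. Since the attack is memoryless, for every nonempty $A$,

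$$|A|\,nR-kn\,h(2\eta)-O(1)\le I(m_A;Y\mid m_{A^c})\le\sum_{t=1}^nI(X_{A,t};Y_t\mid X_{A^c,t}).\tag{13}$$

*Step 3: the columns are nearly product.* Given $m_1,\dots,m_{i-1}$, the law of $m_i$ is at most $\mu/\mu^k(G\mid m_1,\dots,m_{i-1})$. The denominator is at least $\kappa$ except with probability $\eta$. So (12) gives

$$\frac1n\sum_t\mathbb E\,\big|\Pr(X_{i,t}=1\mid m_1,\dots,m_{i-1})-w_t\big|\le2\eta.$$

Couple the pirates' bits one at a time. The law of $(X_{1,t},\dots,X_{k,t})$ is then within $2k\eta$ of Bernoulli$(w_t)^{\otimes k}$ in total variation, on average over $t$.

Let $P_W$ be the empirical distribution of the $w_t$. By (13) and uniform continuity, simultaneously for all $A$,

$$|A|R\le I_\lambda(X_A;Y\mid X_{A^c},W)+\varepsilon(\eta)+o(1),$$

where $\varepsilon(\eta)\to0$ as $\eta\to0$. Let $n\to\infty$ and then $\eta\to0$. The maximum in the theorem is attained, by compactness. ∎

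**Proof of Corollary 3.** For $k=2$, use the family $Q_\lambda$. By symmetry, assume $\lambda\le\frac12$. With $\bar w=1-w$,

$$I(X,X';Y\mid W=w)=h(w)-2w\bar w\,h(\lambda)\le s(\lambda),$$

because $h(w)\le\ln2-2(w-\frac12)^2$ and $h(\lambda)<1$.

The expansion $h(x)=-x\ln x+x-\sum_{j\ge2}x^j/(j(j-1))$ gives

$$I(X;Y\mid X',W=w)=-\lambda w\bar w\ln(w\bar w)+w\bar w\sum_{j\ge2}\frac{\lambda^j\,(2-w^{j-1}-\bar w^{j-1})}{j(j-1)}.$$

Every term is maximized at $w=\frac12$, so this is at most $b(\lambda)$.

On $[0,\frac12]$, $b$ increases and $s$ decreases. Splitting at $\lambda=0.425$, Theorem 2 gives, in bits,

$$C_2\le\max\{b(0.425),\ s(0.425)/2\}=\max\{0.2543\ldots,\ 0.2540\ldots\}<0.2544.$$

For general $k\ge2$, let $P$ attain $U_k$, and put $\lambda_*=\min_i\lambda_i$. Let $P_\lambda$ apply $P$ with probability $k\lambda_*$ and copy $x_i$ with probability $\lambda_i-\lambda_*$. Since the maximum in Theorem 2 is attained, it suffices to show that the inner minimum is below $U_k$ for every $\lambda$ and $P_W$.

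If $\lambda$ is not uniform, take $A=\{i\}$ with $\lambda_i=\lambda_*$. Convexity of information in the channel gives the bound $k\lambda_*U_k<U_k$.

If $\lambda$ is uniform, the chain rule and symmetry give

$$\tfrac1kI(X_1,\dots,X_k;Y\mid W)\le I(X_1;Y\mid X_2,\dots,X_k,W)\le U_k.$$

Suppose equality held throughout. Then for some $W=w\in(0,1)$, the bit $X_1$ would be independent of the other bits given $Y$. By symmetry, the bits would be independent and identically distributed given $Y$. But $Y=1$ excludes the all-zero input, and $Y=0$ excludes the all-one input. This forces $X_1=\dots=X_k=Y$ almost surely, which is impossible for $0<w<1$. ∎

## 8. What remains open

The improvement over $1/4$ given by our proof is extremely small. Its significance is that formula (1) is wrong, and that codes whose symbols are drawn independently from shared biases are not optimal.

We do not determine $C_2$ within $(0.25,\,0.2544)$, and we do not decide whether $C_k>V_k$ for $k\ge3$. Our error probability tends to zero slowly, because $L$ classes require about $2^L$ components. It remains possible that $V_k$ is the exact threshold for exponentially small error.
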